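\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ska}[1]{\langle#1\rangle}
\newcommand{\Hy}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dual flows without horoconvexity]{Dual flows in hyperbolic and de Sitter space without horoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a concave curvature function, homogeneous of degree one. We show that the flow with speed $F$ contracts every closed, strictly convex hypersurface of hyperbolic space through strictly convex hypersurfaces to a round point if and only if $F$ vanishes on the boundary of the positive cone. For large classes of speeds which do not vanish there, we replace horoconvexity by weaker conditions with an optimal constant. In all these cases the rescaled flow and its dual in de Sitter space converge in $C^\infty(\Sn)$. Strict concavity is not needed, and we find the sharp rate.
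\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Following Gerhardt's work in the sphere \cite{GerS}, Yu \cite{Yu} studied the contracting flow
\begin{equation}\label{flow}
\dot x=-F\nu
\end{equation}
in hyperbolic space $\Hy$ together with the expanding flow
\begin{equation}\label{dual}
\dot x=-\tilde F^{-1}\nu,\qquad \tilde F(\kappa_i)=\frac1{F(\kappa_i^{-1})},
\end{equation}
in de Sitter space $N$. The Gau{\ss} map carries one flow into the other. For concave $F$, Yu proved that \eqref{flow} shrinks to a point in two situations: $\tilde F$ is concave and the initial hypersurface $M_0$ is horoconvex ($\kappa_i\ge1$), or $\tilde F$ is convex and $M_0$ is strictly convex. Convergence of the rescaled flows, at an unspecified exponential rate, was obtained when $F$ is strictly concave or $F=\frac1nH$.

The theorem in the sphere asks nothing of $M_0$ beyond strict convexity. We determine exactly for which concave $F$ this is also true in $\Hy$, and we weaken horoconvexity for the other speeds in Yu's theorem.

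Throughout, $n\ge2$ and $F\in C^\infty(\varGamma_+)$ is symmetric and $1$-homogeneous, with $F_i=\partial F/\partial\kappa_i>0$ and $F(1,\dots,1)=1$. We say that $F$ \emph{vanishes on} $\partial\varGamma_+$ if
\[
F(0,1,\dots,1):=\lim_{\epsilon\to0}F(\epsilon,1,\dots,1)=0 .
\]
A strictly convex hypersurface in $\Hy$ is the smooth boundary of a convex body, with principal curvatures $0<\kappa_1\le\dots\le\kappa_n$. Since $F$ is defined on the positive cone $\varGamma_+$, solutions are by definition strictly convex.

\begin{assumption}\label{ass}
Let $M_0\subset\Hy$ be strictly convex, and let one of the following hold.
\begin{enumerate}
\item $F$ is concave and vanishes on $\partial\varGamma_+$.
\item $\kappa_1G\ge1$ on $M_0$, where
\begin{enumerate}
\item $\tilde F$ is concave, either $F$ is concave or $\tilde F$ vanishes on $\partial\varGamma_+$, and $G=F$; or
\item $\log F(e^{z_1},\dots,e^{z_n})$ is convex in $z$, and $G=(\kappa_2\cdots\kappa_n)^{1/(n-1)}$; or
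\item $F$ is convex, and $G=(\kappa_2+\dots+\kappa_n)/(n-1)$.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{thm}\label{main}
Under Assumption \ref{ass}, the flow \eqref{flow} starting at $M_0$ and the flow \eqref{dual} starting at the polar hypersurface $\tilde M_0$ have the same finite maximal interval $[0,T^*)$, and they remain polar to each other. The ratio $\kappa_n/\kappa_1$ stays bounded and $M(t)$ shrinks to a point $x_0$.

Move $x_0$ to the Beltrami point, write $M(t)$ and $\tilde M(t)$ as graphs of $u$ and $u^*$ over $\Sn$, and let $\Theta=\arcosh e^{T^*-t}$ be the radius of the spherical solution which vanishes at $T^*$. Then $\tilde u=u\Theta^{-1}$ and $w=u^*\Theta^{-1}$ satisfy
\begin{equation}\label{rate}
|\tilde u-1|_{C^m(\Sn)}+|w+1|_{C^m(\Sn)}\le c_m\Theta^{2/n}\qquad\forall m\in\mathbb N .
\end{equation}
In particular $\tilde M(t)$ converges to the slice $\{\tau=0\}$. For each $F$ in Assumption \ref{ass} the exponent $2/n$ is optimal.
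\end{thm}

\begin{thm}\label{counter}
Suppose $F$ does not vanish on $\partial\varGamma_+$, and let $0<\beta<1$. Then there is a strictly convex $M_0\subset\Hy$ with $\kappa_i>\beta$ such that all hypersurfaces of the maximal solution of \eqref{flow} enclose one fixed ball.
\end{thm}

For such $F$, the constant $1$ in Assumption \ref{ass}\,(2) therefore cannot be lowered. The two theorems also give the following characterization.

\begin{cor}\label{iff}
Let $F$ be concave. The flow \eqref{flow} contracts every strictly convex hypersurface in $\Hy$ to a point if and only if $F$ vanishes on $\partial\varGamma_+$. In that case all conclusions of Theorem \ref{main} hold.
\end{cor}

We compare these statements with earlier work. Theorem \ref{main} contains Yu's theorem. Indeed, horoconvexity implies $\kappa_1F\ge1$, and convexity of $\tilde F$ implies $F\le n\kappa_1$, so that (1) holds. The pinching estimate for convex $\tilde F$ is due to Gerhardt \cite{GerP}. Arbitrary strictly convex initial data were also treated by Xu \cite{Xu} for the harmonic mean curvature, and by Chen and Huang \cite{CH} for powers of the Gau{\ss} curvature.

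For the mean curvature flow, (2a) is the closed form of Huisken's condition $\kappa_iH>n$ \cite{Hui}. In (2c) the inequality $\kappa_1G\ge1$ says that the Ricci curvature is nonnegative; Andrews and Chen \cite{AC} treated positive Ricci curvature for the mean curvature flow. The speeds in (2b) were considered by Andrews, Chen and Wei \cite{ACW}. For these speeds and $n\ge3$, Luo, Wei and Zhou \cite{LWZ} recently proved contraction to a point if $\kappa_1\kappa_2>1$, and roundness if in addition $F$ is strictly concave or $F=\frac1nH$. Case (2b) weakens their hypothesis on $M_0$, since $G\ge\kappa_2$, and removes the additional hypothesis on $F$. We do not know whether $\kappa_1\kappa_2\ge1$ suffices for every speed in (2a), nor whether Corollary \ref{iff} holds without concavity.

The main step in case (1) is the estimate $\kappa_n\le cF$, which we prove for every concave $F$. We use the non-collapsing method of Andrews, Langford and McCoy \cite{ALM}. The known interior estimates in $\Hy$, cf.\ \cite{AHLW,AL}, require an upper bound for $\sum F_i$, which is not available here. The new point is that the extra gradient term found by Brendle \cite{BreI}, see also \cite{BH}, allows us to absorb $\sum F_i$ into a weight depending on the position.

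Let $H_k$ be the elementary symmetric polynomials. Up to normalization, examples are as follows, cf.\ \cite{And07,ACW}.
\begin{itemize}
\item Case (1) contains $(H_n/H_l)^{1/(n-l)}$ for $0\le l<n$, and the power means $(\sum\kappa_i^r)^{1/r}$ for $r<0$. Thus \eqref{dual} converges from all strictly convex initial data when $\tilde F=H_k^{1/k}$, $1\le k\le n$.
\item Case (2a) contains $(H_k/H_l)^{1/(k-l)}$ for $0\le l<k\le n$.
\item Case (2b) contains $H_k^{1/k}$ and the power means with $r>0$.
\item Case (2c) contains the power means with $r\ge1$.
\end{itemize}
Theorem \ref{counter} applies to $(H_k/H_l)^{1/(k-l)}$ with $k<n$ and to the power means with $r>0$.

\section{Setting and basic equations}
In Minkowski space $\mathbb R^{n+1,1}$ we have $\Hy=\{\ska{x,x}=-1,\ x^0>0\}$ and $N=\{\ska{x,x}=1\}$. The Beltrami point is $(1,0,\dots,0)$. We use the coordinates
\[
x=(\cosh\varrho,\sinh\varrho\;\xi)\in\Hy,\qquad x=(-\sinh\tau,\cosh\tau\;\xi)\in N,\qquad\xi\in\Sn,
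\]
and $N$ is time oriented by $\tau$. Graphs are given by $\varrho=u(\xi)$ and $\tau=u^*(\xi)$. In \eqref{flow} $\nu$ is the exterior normal, and in \eqref{dual} it is the past directed one. The round metric is $\sigma_{ij}$, and a colon denotes its covariant derivative.

Let $M\subset\Hy$ be strictly convex, with convex body $\hat M$. Regarding $x$ and $\nu$ as vectors in $\mathbb R^{n+1,1}$, we have
\begin{equation}\label{gauss}
x_{ij}=g_{ij}x-h_{ij}\nu,\qquad\nu_i=h_i^kx_k,
\end{equation}
and $h_{ij;k}$ is totally symmetric by the Codazzi equations. For $y\in\hat M\setminus\{x\}$, the number $-\ska{y,\nu}$ is positive and equals the hyperbolic sine of the distance from $y$ to the tangent hyperplane at $x$. We write $H=\sum\kappa_i$ and $K=\prod\kappa_i$.

Lower indices on $F$ denote derivatives with respect to the $\kappa_i$, and upper indices derivatives with respect to $h_{ij}$. Derivatives of a function $f$ along $M$ are written $D_kf$. Pointwise computations are made in an orthonormal frame of principal directions. Set
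\[
\cL=\partial_t-F^{ij}\nabla_i\nabla_j,\quad P=\sum F_i\kappa_i^2,\quad S=\sum F_i,\quad|Df|_F^2=\sum F_k(D_kf)^2 .
\]
Then $\cL\phi(f)=\phi'\cL f-\phi''|Df|_F^2$, and $F=\sum F_i\kappa_i$.

The flow \eqref{flow} has a unique maximal solution and obeys the comparison principle. The standard evolution equations, cf.\ \cite[Chapter 2]{GerB}, are $\dot\nu=\operatorname{grad}F-Fx$ and
\begin{gather}
\cL x=-Sx,\qquad\cL\nu=P\nu-2Fx,\qquad\cL F=(P-S)F,\label{ev}\\
\cL h^i_j=F^{kl,rs}h_{kl;j}h_{rs;}{}^{i}+(P+S)h^i_j-2F\delta^i_j.\label{evh}
\end{gather}
The radius of a spherical solution satisfies $\dot\Theta=-\coth\Theta$, so a sphere of radius $r$ vanishes after time $\log\cosh r$. In particular $T^*<\infty$.

A smooth function $\psi$ \emph{touches} a continuous function $q$ \emph{from below} at $(t_0,\xi_0)$ if $\psi=q$ there and $\psi\le q$ nearby for $t\le t_0$. Here $t_0$ is never the initial time. We use the strong maximum principle in the following form \cite{DaL}. Suppose $\cL\psi\ge-c|D\psi|$ at all such points, with $c$ locally uniform. If $q$ attains its minimum over $\{t\le t_0\}$ at time $t_0$, then $q$ is constant on $\{t\le t_0\}$.

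\section{Inequalities for curvature functions}
For a symmetric matrix $B$ one has, by \cite[Theorem 5.1]{And07},
\begin{equation}\label{d2F}
\ddot F(B):=F^{ij,kl}B_{ij}B_{kl}=\sum_{i,j}F_{ij}B_{ii}B_{jj}+\sum_{i\ne j}\frac{F_i-F_j}{\kappa_i-\kappa_j}B_{ij}^2,
\end{equation}
where the quotients are read as limits if $\kappa_i=\kappa_j$. A concave $F$ is also a concave function of $h_{ij}$. The next lemma collects known facts, cf.\ \cite{And07,ACW,LWZ}.

\begin{lem}\label{alg1}
Put $\alpha=2,1,0$ in the cases \textup{(2a), (2b), (2c)} respectively. Then $F_i\kappa_i^\alpha$ is nondecreasing in $i$, and
\begin{equation}\label{Calpha}
\ddot F(B)+\alpha\sum_{i,j}\frac{F_i}{\kappa_j}B_{ij}^2\ge\frac\alpha F\Big(\sum_iF_iB_{ii}\Big)^2 .
\end{equation}
In all three cases $\tilde F$ is concave, \eqref{Calpha} also holds with $\alpha=2$, and $P\ge F^2$. In \textup{(2b)} and \textup{(2c)}, $\tilde F$ vanishes on $\partial\varGamma_+$.
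\end{lem}
\begin{proof}
Differentiating twice shows that \eqref{Calpha} for diagonal $B$ is equivalent to the convexity of $-\tilde F$, $\log F(e^z)$ and $F$ respectively. The partial derivatives of a symmetric convex function are ordered like its arguments, which gives the monotonicity of $F_i\kappa_i^\alpha$. For $i<j$, the coefficient of $B_{ij}^2$ on the left of \eqref{Calpha} is $(F_i\kappa_i^\alpha-F_j\kappa_j^\alpha)/(\kappa_i-\kappa_j)$ multiplied by $2/(\kappa_i\kappa_j)$, $\kappa_i^{-1}+\kappa_j^{-1}$ and $2$ respectively. This proves \eqref{Calpha}.

Since $(\sum F_iB_{ii})^2\le F\sum F_iB_{ii}^2/\kappa_i$, the inequality \eqref{Calpha} persists when $\alpha$ is increased. So a speed as in (2c) is as in (2b), and $\tilde F$ is always concave. Hence $P/F^2=\sum\tilde F_i\ge\tilde F(1,\dots,1)=1$. In (2b), averaging $z$ over permutations gives $F\ge K^{1/n}$, and therefore $\tilde F\le K^{1/n}$.
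\end{proof}

\begin{lem}\label{alg2}
Let $R=\frac1{n-1}\sum_{i>1}\kappa_i^{-1}$ in case \textup{(2b)} and $R=G^{-1}$ in case \textup{(2c)}. Then, on all of $\varGamma_+$,
\[
P+\kappa_1GS\ge FG(1+\kappa_1R).
\]
\end{lem}
\begin{proof}
By homogeneity assume $\kappa_1G=1$. Then $G\ge1$, $\kappa_i\ge G^{-1}$, and the claim reads
\[
\sum F_i\kappa_id_i\ge0,\qquad d_i=\kappa_i+\kappa_i^{-1}-G-R .
\]
As $R\ge G^{-1}$, we have $d_i\le0$ if $\kappa_i\le G$, while $d_i$ increases with $\kappa_i$ for $\kappa_i\ge G$. So there is $j$ such that $d_i\le0$ for $i\le j$ and $d_i>0$ for $i>j$. Since $F_i\kappa_i$ is nondecreasing, $\sum F_i\kappa_id_i\ge F_j\kappa_j\sum d_i$.

In (2c), $\sum d_i=\sum_{i>1}(\kappa_i^{-1}-G^{-1})\ge0$. In (2b), let $\bar\kappa\ge G$ be the arithmetic mean of $\kappa_2,\dots,\kappa_n$. Then
\begin{align*}
\sum d_i&=(n-1)(\bar\kappa-G)+G^{-1}-R\ \ge\ (\bar\kappa-R)-(G-G^{-1})\\
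&=\frac2{n-1}\sum_{i>1}\big(\sinh\log\kappa_i-\sinh\log G\big).
\end{align*}
This is nonnegative, because $\log G$ is the mean of these $\log\kappa_i$, and on $[-\log G,\infty)$ the graph of $\sinh$ lies above its tangent at $\log G$.
\end{proof}

\section{Polar sets and the Klein model}
By \cite[Theorems 10.4.4, 10.4.5]{GerB}, the Gau{\ss} map $\tilde x=\nu$ embeds a strictly convex $M\subset\Hy$ as a closed, connected, spacelike, strictly convex hypersurface $\tilde M\subset N$, and every such $\tilde M$ arises in this way. The past directed normal of $\tilde M$ is $x$, and its principal curvatures are $\tilde\kappa_i=\kappa_i^{-1}$. For any family of polar pairs we have $\ska{\dot x,\tilde x}=-\ska{x,\dot{\tilde x}}$ and $F(\kappa_i)=\tilde F(\tilde\kappa_i)^{-1}$. This gives the duality of \cite[Section 4]{Yu}.

\begin{lem}\label{duality}
Up to tangential diffeomorphisms, $M(t)$ solves \eqref{flow} if and only if $\tilde M(t)$ solves \eqref{dual}. In particular the maximal intervals agree.\qed
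\end{lem}

The Klein model is given by $x=(1,y)/\sqrt{1-|y|^2}$, $|y|<1$. In it $\hat M$ is a Euclidean convex body. Let $z\in\Sn$ be its exterior normal and $p(z)$ its support function, so that $y=pz+Dp$. Then
\begin{equation}\label{klein}
\nu=\frac{(p,z)}{\sqrt{1-p^2}},\qquad u^*=-\artanh p,\qquad|y|=\tanh u .
\end{equation}
Parametrizing by $z$ and using $h_{ij}=\ska{x_i,\nu_j}$ and $\tilde g_{ij}=\ska{\nu_i,\nu_j}$, we find
\begin{equation}\label{kleinh}
h_{ij}=\frac{p_{:ij}+p\sigma_{ij}}{\sqrt{(1-p^2)(1-|y|^2)}},\qquad
\tilde g_{ij}=\frac{\sigma_{ij}}{1-p^2}-\frac{p_ip_j}{(1-p^2)^2}.
\end{equation}
The numerator of $h_{ij}$ is the Euclidean second fundamental form. Hence, in a compact part of the ball, the ordered hyperbolic and Euclidean principal curvatures are comparable. The flow \eqref{flow} becomes
\begin{equation}\label{peq}
\partial_tp=-\frac{(1-p^2)(1-p^2-|Dp|^2)}{\tilde F\big(\tilde g^{ik}(p_{:kj}+p\sigma_{kj})\big)} .
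\end{equation}

\section{Pinching estimates}
We first record a form of Andrews' refined tensor maximum principle \cite[Theorem 3.2]{And07} which applies to both extreme curvatures.

\begin{lem}\label{touch}
Let $\lambda$ touch $\kappa_1$ from below, and put $a=1$; or let $\lambda$ touch $\kappa_n$ from above, and put $a=n$. At the point of contact let $J=\{l:\kappa_l\ne\lambda\}$. Define $B$ by $B_{aa}=D_a\lambda$ and $B_{kl}=h_{kl;a}$ for $k,l\in J$, all other entries being zero. Then
\begin{equation}\label{first}
D_k\lambda=h_{aa;k},\qquad D_l\lambda=0\ \ (l\notin J\cup\{a\}),\qquad D_aF=\sum F_iB_{ii},
\end{equation}
and, with the upper sign for $a=1$ and the lower sign for $a=n$,
\begin{equation}\label{second}
\pm\{\cL\lambda-(P+S)\lambda+2F-Q\}\ge0,
\end{equation}
where
\[
Q=\ddot F(B)+2\sum_{l\in J}\frac{F_l(D_l\lambda)^2}{\kappa_l-\lambda}+2\sum_{k,l\in J}\frac{F_kB_{kl}^2}{\kappa_l-\lambda}.
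\]
\end{lem}
\begin{proof}
The tensor $W=\pm(h-\lambda g)$ is nonnegative, and its kernel at the point is spanned by the $e_i$ with $i\notin J$. Hence $h_{ij;k}=\delta_{ij}D_k\lambda$ for $i,j\notin J$. By the Codazzi equations, $h_{ak;a}=D_k\lambda$, and $h_{lk;a}=0$ for $l\notin J\cup\{a\}$. This gives \eqref{first}.

Choose a time independent vector field $\eta$ which at the point satisfies $\eta=e_a$ and $\nabla_k\eta=\sum_{l\in J}(\lambda-\kappa_l)^{-1}h_{al;k}e_l$. The function $W(\eta,\eta)$ has a zero minimum there, so
\[
0\ge\cL\big(W(\eta,\eta)\big)=\pm\Big\{\cL h^a_a-\cL\lambda+2\sum_k\sum_{l\in J}\frac{F_kh_{kl;a}^2}{\kappa_l-\lambda}\Big\},
\]
with no summation over $a$. Insert \eqref{evh}. By \eqref{d2F},
\[
\ddot F(\nabla_ah)=\ddot F(B)+2\sum_{l\in J}\frac{F_l-F_a}{\kappa_l-\lambda}(D_l\lambda)^2,
\]
and the part containing $F_a$ cancels the terms with $k=a$ above.
\end{proof}

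If $a=n$ and $F$ is concave, then
\begin{equation}\label{Qn}
Q\le-\frac2\lambda\sum_{l\in J}F_l\big((D_l\lambda)^2+B_{ll}^2\big).
\end{equation}
If $a=1$ and \eqref{Calpha} holds, then $2/(\kappa_l-\lambda)\ge\alpha/\kappa_l$ gives
\begin{equation}\label{Q1}
Q\ge\alpha\Big(\frac{(D_1F)^2}F-\frac{F_1(D_1\lambda)^2}\lambda\Big)+2\sum_{l\in J}\frac{F_l}{\kappa_l}(D_l\lambda)^2 .
\end{equation}

\begin{thm}\label{noncollapse}
Let $F$ be concave. Every strictly convex solution of \eqref{flow} satisfies $\kappa_n\le cF$ on $[0,T^*)$, with $c=c(F,M_0)$.
\end{thm}
\begin{proof}
For distinct $x,y\in M(t)$ let $\nu$ be the normal at $x$, and put
\[
d=-1-\ska{x,y}>0,\qquad k(x,y)=-d^{-1}\ska{y,\nu}.
\]
The function $k$ extends continuously to the compact space obtained by replacing the diagonal with the unit tangent vectors $e$, where its value is $h(e,e)$. Let
\[
\mu=\delta F^{-1}e^{2x^0},
\]
with $\delta>0$ so small that $\max\mu k<1$ at $t=0$. By \eqref{ev} and $x^0\ge1$,
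\begin{equation}\label{barrier}
\frac{\cL\mu}\mu\le\cL\log\mu=-(P-S)-|D\log F|_F^2-2Sx^0\le-(P+S).
\end{equation}
We claim that $\max\mu k<1$ for all $t$; this yields $\kappa_n\le F/\delta$. Otherwise there is a first time $t_0>0$ at which the maximum equals $1$. For $t\le t_0$ we then have $\mu\kappa_i\le1$ and
\begin{equation}\label{two}
\ska{y,V}\le-1,\qquad V=x-\mu\nu .
\end{equation}
We shall show that, where the maximum is attained,
\begin{equation}\label{contra}
\cL\mu\ge-(P+S)\mu+2F\mu^2,
\end{equation}
which contradicts \eqref{barrier}.

\emph{Case 1: the maximum is attained at a tangent vector.} Then $\lambda=1/\mu$ touches $\kappa_n$ from above at a point $x$. As in \cite{BreL,AL}, consider the geodesic $\gamma$ of $M(t_0)$ through $x$ in the direction $e_n$, and put $f=\ska{\gamma,V(x)}$. By \eqref{gauss},
\[
f(0)=-1,\qquad f'(0)=f''(0)=0,\qquad f'''(0)=\mu h_{nn;n}.
\]
Since $f\le-1$, we get $D_n\lambda=h_{nn;n}=0$. Thus $D_l\lambda=0$ for all $l\notin J$, and \eqref{second}, \eqref{Qn} give
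\[
\cL\lambda\le(P+S)\lambda-2F-2\lambda^{-1}|D\lambda|_F^2 .
\]
This is equivalent to \eqref{contra}.

\emph{Case 2: equality holds in \eqref{two} at a pair $x\ne y$.} Then $\ska{y,\nu}=-d/\mu$. Primes will denote quantities at $y$. Since $V_i=(1-\mu\kappa_i)x_i-D_i\mu\,\nu$, the first derivative conditions are
\begin{equation}\label{crit}
V\perp T_yM,\qquad0=\ska{y,V_i}=(1-\mu\kappa_i)\ska{y,x_i}+\frac d\mu D_i\mu .
\end{equation}
In particular $D_i\mu\,\ska{y,x_i}\le0$ for each $i$.

The Lorentz reflection $\mathcal Rv=v-d^{-1}\ska{v,x-y}(x-y)$ interchanges $x$ and $y$. It fixes $V$ and $V_i$, which are orthogonal to $x-y$. Hence $V=y-\mu\mathcal R\nu$, and \eqref{crit} shows $\mathcal R\nu=\pm\nu'$. The sign is positive, because $\ska{\mathcal R\nu,x}=\ska{\nu,y}$ and $\ska{\nu',x}$ are both negative. We may therefore choose normal coordinates $(\xi^i)$ at $x$ and $(\eta^i)$ at $y$ with $x_i=e_i$ and $y_i=\mathcal Rx_i$.

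Applying $\partial_t-\sum F_i(\partial_{\xi^i}+\partial_{\eta^i})^2$ to $\ska{y,V}$ at its maximum, we obtain
\[
0\le\Big\langle\dot y-\sum F_iy_{ii},V\Big\rangle-2\sum F_i\ska{y_i,V_i}+\ska{y,\cL V}.
\]
Concavity and homogeneity give $F'\le\sum F_ih'_{ii}$. With $V=y-\mu\nu'$, the first term is
\[
S-\mu\Big(\sum F_ih'_{ii}-F'\Big)\le S .
\]
Since $\ska{y_i,V_i}=\ska{x_i,V_i}=1-\mu\kappa_i$, the second term is $-2S+2\mu F$. By \eqref{ev} the third term is
\[
(S-2\mu F)(1+d)+\frac d\mu(\cL\mu+P\mu)+2\sum F_i\kappa_iD_i\mu\,\ska{y,x_i}.
\]
The last sum is nonpositive, as $\kappa_i>0$. Adding the three terms gives
\[
0\le\frac d\mu\big(\cL\mu+(P+S)\mu-2F\mu^2\big),
\]
which is \eqref{contra}.
\end{proof}

\begin{thm}\label{lower}
Under Assumption \ref{ass}\,\textup{(2)} there is $\epsilon>0$ such that $\kappa_1\ge\epsilon F$ on $[0,T^*)$.
\end{thm}
\begin{proof}
Let $q=(\kappa_1-G^{-1})/F$. We regard $G$ as a function of $\kappa_1$ and of one of the smooth functions $F$, $K$, $H$, namely
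\[
G=F,\qquad G=(K/\kappa_1)^{1/(n-1)},\qquad G=(H-\kappa_1)/(n-1).
\]
The derivative of $\kappa_1-G^{-1}$ with respect to $\kappa_1$ is then $1-\gamma$, where respectively
\[
\gamma=0,\qquad\gamma=\frac1{(n-1)\kappa_1G},\qquad\gamma=\frac1{(n-1)G^2}.
\]
In (2b) and (2c) we apply \eqref{Calpha} with $\alpha=1$ to each $\nabla_ih$. Together with \eqref{evh}, the Codazzi equations and $F\ge F_i\kappa_i$, this gives
\begin{equation}\label{logK}
\begin{split}
\cL\log K&=\sum_i\frac{\cL h^i_i}{\kappa_i}+\sum_{i,j,k}\frac{F_kh_{ij;k}^2}{\kappa_i\kappa_j}\\
&\ge n(P+S)-2F\sum\kappa_i^{-1}+|D\log F|_F^2 .
\end{split}
\end{equation}

\emph{Step 1.} Fix $T<T^*$. We claim that if $\psi$ touches $q$ from below at a point with $t\le T$ and $\gamma<1$, then
\begin{equation}\label{visc}
\cL\psi\ge-c(|D\psi|+\psi^-),\qquad\psi^-=\max(-\psi,0),
\end{equation}
where $c$ may depend on $T$. We write $\succeq$ for inequalities which hold up to an error of this form.

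Define $\lambda$ near the point by $\lambda-G^{-1}=\psi F$, where $G$ is now evaluated with $\lambda$ in place of $\kappa_1$. As $\gamma<1$, the function $\lambda$ is smooth and touches $\kappa_1$ from below. By \eqref{ev},
\begin{equation}\label{Lpsi}
F\cL\psi\succeq\cL(\lambda-G^{-1})-(P-S)(\lambda-G^{-1}).
\end{equation}
Let $\ell_k$, $f_k$, $\zeta_k$ be the derivatives of $\log\lambda$, $\log F$, $\log G$ at the point. They are bounded by \eqref{first}. Put $\vartheta=(\lambda G)^{-1}$, so that $1-\vartheta=\psi F/\lambda$. Differentiating the definition of $\lambda$ gives $\ell_k=(1-\vartheta)f_k-\vartheta\zeta_k+O(|D\psi|)$. Since
\[
\big((1-\vartheta)f_k-\vartheta\zeta_k\big)^2=(1-\vartheta)f_k^2+\vartheta\zeta_k^2-\vartheta(1-\vartheta)(f_k+\zeta_k)^2,
\]
we infer
\begin{equation}\label{jensen}
f_k^2-\ell_k^2\succeq\vartheta(f_k^2-\zeta_k^2).
\end{equation}
Moreover \eqref{second}, \eqref{Q1} and $F\ge F_1\lambda$ give
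\begin{equation}\label{Llambda}
\cL\lambda\ge(P+S)\lambda-2F+\alpha\lambda F_1(f_1^2-\ell_1^2).
\end{equation}

In (2a) we have $\zeta_k=f_k$ and $\cL(-F^{-1})\ge(P-S)/F$. So \eqref{Lpsi}--\eqref{Llambda} and Lemma \ref{alg1} yield
\[
F\cL\psi\succeq2(P-F^2)/F+2SF\psi\succeq0 .
\]

In (2b) the chain rule gives
\[
\cL(\lambda-G^{-1})=(1-\gamma)\cL\lambda+\gamma\lambda\Big(\cL\log K-\sum F_k\ell_k^2\Big)+\vartheta\lambda\sum F_k\zeta_k^2 .
\]
After inserting \eqref{logK} and \eqref{Llambda}, the derivative terms are $\lambda$ times
\[
(1-\gamma)F_1(f_1^2-\ell_1^2)+\gamma\sum F_k(f_k^2-\ell_k^2)+\vartheta\sum F_k\zeta_k^2 .
\]
This is $\succeq0$ by \eqref{jensen} and $0<\gamma<1$.

In (2c) we have $\cL(\lambda-G^{-1})\ge(1-\gamma)\cL\lambda+\gamma\cL H$. Here $\cL H\ge(P+S)H-2nF$ by convexity, and $\alpha=0$ in \eqref{Llambda}.

In both cases the remaining terms add up to
\[
\cL(\lambda-G^{-1})\succeq(P+S)(\lambda+G^{-1})-2F-2FRG^{-1}.
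\]
By \eqref{Lpsi} and Lemma \ref{alg2},
\[
F\cL\psi\succeq\frac2G\big(P+\lambda GS-FG-FR\big)\ge\frac{2FR}G(\lambda G-1)=2F^2R\psi .
\]
This proves \eqref{visc}.

\emph{Step 2.} We show that $q>0$ for $t>0$. Each $M(t)$ has a point with $q>0$, since all $\kappa_i>1$ where $M(t)$ touches a circumscribed sphere.

Suppose that $n\ge3$ or that (2a) holds. Then $\gamma<1$ wherever $\kappa_1G>\frac12$. For small $\delta>0$, \eqref{visc} shows that $-\delta e^{(c+1)t}$ cannot touch $q$ from below on $[0,T]$. Hence $q\ge0$, and the strong maximum principle gives $q>0$ for $t>0$.

If $n=2$ in (2b) or (2c), then $\kappa_1G=K$ and $P=FH-SK$. So \eqref{logK} gives $\cL\log K\ge2P(1-K^{-1})$, and the classical maximum principles yield $K>1$ for $t>0$.

\emph{Step 3.} Where $q>0$ we have $\gamma<1$ in all cases. Applying \eqref{visc} to positive functions of $t$ alone, we see that $\min_{M(t)}q$ is nondecreasing on $(0,T^*)$. Since $\kappa_1/F\ge q$, and $\kappa_1/F$ has a positive minimum on $[0,T^*/2]$, the theorem follows.
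\end{proof}

\begin{cor}\label{pinch}
Under Assumption \ref{ass} we have $\kappa_n\le c\kappa_1$ on $[0,T^*)$.
\end{cor}
\begin{proof}
In case (1), Theorem \ref{noncollapse} gives $c^{-1}\le F/\kappa_n\le F(\kappa_1/\kappa_n,1,\dots,1)$, which bounds $\kappa_1/\kappa_n$ from below. In case (2) with $F$ concave, combine Theorems \ref{noncollapse} and \ref{lower}. Otherwise $\tilde F$ vanishes on $\partial\varGamma_+$, and we use $\epsilon\le\kappa_1/F\le\tilde F(\kappa_1/\kappa_n,1,\dots,1)$.
\end{proof}

\section{Contraction to a point}
Assumption \ref{ass} is in force until the end of Section \ref{S:inverse}. At least one of $F$ and $\tilde F$ is concave, and Corollary \ref{pinch} gives
\begin{equation}\label{unif}
c^{-1}\le F_i\le c,\qquad c^{-1}F\le\kappa_i\le cF,\qquad P\ge c^{-1}F^2 .
\end{equation}
This section and the next follow the scheme of \cite{And94,GerS,Yu}. We give the arguments because $F$ need not be concave. Let $\rho_-(t)$ and $\rho_+(t)$ be the inradius and the circumradius of $\hat M(t)$.

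\begin{lem}\label{radii}
There holds $\rho_+\le c\rho_-$.
\end{lem}
\begin{proof}
The bodies $\hat M(t)$ decrease, so they stay in a compact part of the Klein model. There the two metrics are comparable, and by \eqref{kleinh} the Euclidean principal curvatures are pinched too. For a strictly convex hypersurface in $\mathbb R^{n+1}$, a bound for $\kappa_n/\kappa_1$ bounds the ratio of circumradius to inradius \cite[Section 5]{And94}.
\end{proof}

\begin{lem}\label{tso}
There holds $c^{-1}\le F\le c/\rho_-$.
\end{lem}
\begin{proof}
The lower bound follows from $\cL F\ge-cF$ and $T^*<\infty$. For the upper bound we use Tso's method \cite{Tso}. Fix $t_0$, put $\rho=\rho_-(t_0)/2$, and move the center of an inball of $\hat M(t_0)$ to the Beltrami point. On $[0,t_0]$ we have $\nu^0\ge2\rho$ and $x^0\le c$.

If $F/(\nu^0-\rho)$ attains its maximum over $[0,t_0]$ at a positive time, then by \eqref{ev}
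\[
0\le P-S-\frac{P\nu^0-2Fx^0}{\nu^0-\rho}
\]
at that point. Hence $\rho P\le2Fx^0$, and $F\le c/\rho$ there. So the maximum is at most $c\rho^{-2}$, which is also true if it is attained at $t=0$. On $M(t_0)$ we have $\nu^0\le\sinh2\rho_+\le c\rho$, and the claim follows.
\end{proof}

In polar coordinates about an interior point, with $v^2=1+\sinh^{-2}u\,|Du|^2$, we have
\begin{equation}\label{graph}
\begin{gathered}
\partial_tu=-vF,\qquad\nu^0=v^{-1}\sinh u,\qquad g_{ij}=u_iu_j+\sinh^2u\,\sigma_{ij},\\
vh_{ij}=-u_{:ij}+2\coth u\,u_iu_j+\sinh u\cosh u\,\sigma_{ij}.
\end{gathered}
\end{equation}

\begin{lem}\label{reg}
Suppose that $\Lambda^{-1}\theta\le u\le\Lambda\theta$ and $\theta\kappa_i\le\Lambda$ on $I=[t_1-\theta^2,t_1]\subset[0,T^*)$. In the variables $(\theta^{-2}t,\xi)$ the following hold, with bounds depending only on $\Lambda$, $F$ and $M_0$.
\begin{enumerate}
\item[(i)] The linear equation $\cL F=(P-S)F$ is uniformly parabolic with bounded coefficients.
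\item[(ii)] If also $\theta\kappa_i\ge\Lambda^{-1}$, all derivatives of $\theta^{-1}u$ are bounded on the second half of $I$.
\end{enumerate}
\end{lem}
\begin{proof}
Convexity gives $\nu^0\ge\sinh\min u$, so $v$ is bounded. By \eqref{graph}, $\theta^{-1}u$ is bounded in $C^2(\Sn)$. Hence $\theta^{-2}g_{ij}$ is comparable to $\sigma_{ij}$ and bounded in $C^1$. Passing to the graph parametrization adds the drift $Fv^{-1}\sinh^{-2}u\,Du=O(\theta^{-2})$. With \eqref{unif} this proves (i).

In (ii), $\theta\kappa$ lies in a compact subset of $\varGamma_+$. If $F$ is concave, the equation for $\theta^{-1}u$ is uniformly parabolic, convex in the second derivatives, and smooth uniformly in $\theta$. Krylov's interior $C^{2,\alpha}$ estimate \cite{Kry} and the Schauder estimates then give the claim.

If $\tilde F$ is concave, apply the same estimates to $\theta^{-1}p$. This function is bounded in $C^2$ by \eqref{kleinh}, and \eqref{peq} is concave in the second derivatives. The bounds pass to $\theta^{-1}u$ by \eqref{klein}, since $p$ and the Euclidean radii of curvature are comparable to $\theta$.
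\end{proof}

\begin{thm}\label{point}
The hypersurfaces $M(t)$ shrink to a point $x_0$, and $\rho_-\le\Theta\le\rho_+$.
\end{thm}
\begin{proof}
If $\rho_-$ did not tend to zero, all $\hat M(t)$ would contain a common ball. By Lemmas \ref{tso} and \ref{reg}, $M(t)$ would converge smoothly to a strictly convex hypersurface, and the flow could be continued. So $\rho_+\le c\rho_-\to0$. If $\rho_-(t)>\Theta(t)$, an inscribed sphere would survive beyond $T^*$. If $\rho_+(t)<\Theta(t)$, a circumscribed sphere would vanish before $T^*$. Both contradict the comparison principle.
\end{proof}

\section{The rescaled flow}
The radii $\rho_\pm$ are now comparable to $\Theta$, and $\Theta^2/(T^*-t)\to2$ as $t\to T^*$.

\begin{lem}\label{resc}
There holds $c^{-1}\le\Theta\kappa_i\le c$. In polar coordinates about $x_0$ we have $c^{-1}\le\tilde u\le c$.
\end{lem}
\begin{proof}
The upper bounds follow from Lemma \ref{tso} and $u\le2\rho_+$. Let $t_1$ be close to $T^*$ and put $\theta=\Theta(t_1)$. Lemma \ref{reg}\,(i) applies in polar coordinates about the center of an inball of $\hat M(t_1)$. The Krylov--Safonov Harnack inequality \cite{Kry} gives
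\[
\max_{M(t_1-\theta^2/2)}F\le c\min_{M(t_1)}F .
\]
The left side is at least $\coth\rho_+(t_1-\theta^2/2)\ge(c\theta)^{-1}$. With \eqref{unif} this bounds $\Theta\kappa_i$ from below. Finally, in polar coordinates about $x_0$, we have $u(t,\xi)=\int_t^{T^*}vF\ge c^{-1}\Theta$.
\end{proof}

Lemma \ref{reg}\,(ii) and the Arzel\`a--Ascoli theorem now give the following.

\begin{thm}\label{limit}
The function $\tilde u$ is uniformly bounded in every $C^m(\Sn)$. If $\theta_j\to0$, a subsequence of $\theta_j^{-1}u(T^*+\theta_j^2t,\xi)$ converges locally smoothly on $(-\infty,0)\times\Sn$. The limit is the radial function of a strictly convex solution of $\dot x=-F\nu$ in $\mathbb R^{n+1}$, which shrinks to the origin as $t\to0$.\qed
\end{thm}

\section{Convergence to a sphere}
Strict concavity is not needed here, because the sums in $Q$ already control $DF$.

\begin{lem}\label{round}
The function $\tilde u$ converges to $1$ in $C^\infty(\Sn)$.
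\end{lem}
\begin{proof}
Let $q=\kappa_1/F$ in case (2), and $q=-\kappa_n/F$ in case (1). If $\psi$ touches $q$ from below, Lemma \ref{touch} applies to $\lambda=\pm\psi F$ and gives
\[
F\cL\psi-2F^{ij}D_i\psi D_jF\ge\pm(2S\lambda-2F+Q).
\]
We claim that $\pm Q\ge c^{-1}|DF|^2-c|D\psi|$, with $c$ uniform on compact time intervals. Put $f_k=D_k\log F$, so that $D_k\lambda=\lambda f_k+O(|D\psi|)$. For $l\ne a$, the term $f_l^2$ is controlled by \eqref{first}, \eqref{Qn} and \eqref{Q1}. If $a=1$, the first term of \eqref{Q1} with $\alpha=2$ is $2(F-F_1\kappa_1)f_1^2+O(|D\psi|)$. If $a=n$, then \eqref{Qn} controls the square of
\[
\sum_{l\in J}F_lB_{ll}=(F-F_n\kappa_n)f_n+O(|D\psi|).
\]
Since $n\ge2$, we have $F-F_a\kappa_a>0$, and the claim follows. Therefore
\begin{equation}\label{rigid}
\cL\psi\ge c^{-1}|DF|^2-c|D\psi|-c_0,
\end{equation}
where $c_0$ bounds $|2S\lambda/F-2|$. By \eqref{unif}, $c_0$ is uniform on $[0,T^*)$.

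Thus $\min_{M(t)}q+c_0t$ is nondecreasing and bounded, so $\min_{M(t)}q$ has a limit $q_0$. On any limit flow from Theorem \ref{limit} we then have $\min q=q_0$ at all times. In $\mathbb R^{n+1}$ the terms $-SF$ and $Sh^i_j-2F\delta^i_j$ are absent from \eqref{ev} and \eqref{evh}, so the same computation gives \eqref{rigid} with $c_0=0$. The strong maximum principle yields $q\equiv q_0$, and the choice $\psi=q_0$ gives $DF=0$.

The support function $\int_t^0F$ of the limit flow is therefore constant on $\Sn$, and this flow is the sphere of radius $\sqrt{-2t}$. Given $t_j\to T^*$, take $\theta_j^2=2(T^*-t_j)$ and $t=-\frac12$. It follows that a subsequence of $\tilde u(t_j,\cdot)$ tends to $1$, which proves the lemma.
\end{proof}

Let $s=-\log\Theta$ and $\varphi=\tilde u-1$, and let a prime denote $\partial_s$. Then
\[
\varphi'=\tilde u-\tanh\Theta\;vF .
\]
By \eqref{graph}, the right side is a smooth function of $(\Theta^2,\varphi,D\varphi,D^2\varphi)$ near $0$, and it vanishes for $\varphi\equiv0$. As $F_i(1,\dots,1)=\frac1n$, its linearization at $\Theta=0$ is $A=\frac1n\Delta+2$. On spherical harmonics of degree $0,1,2,3,\dots$ the operator $A$ has the decreasing eigenvalues
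\[
2,\quad1,\quad-\tfrac2n,\quad-1-\tfrac6n,\ \dots
\]
Write $\varphi'=A\varphi+E$, $\epsilon=\Theta^2+|\varphi|_{C^2}$ and $\|f\|_m^2=\int_{\Sn}f(1-\Delta)^mf$. While $\epsilon$ is small, the Moser composition estimate gives $\|E\|_{m-1}\le c\epsilon\|\varphi\|_{m+1}$.

Fix $m>\frac n2+2$. Let $X$, $Y$, $Z$ be the squared $\|\cdot\|_m$ norms of the parts of $\varphi$ of degree $\le1$, $=2$ and $\ge3$, and let $\Sigma=X+Y+Z$. For small $\epsilon$,
\begin{equation}\label{modes}
X'\ge2X-c\epsilon\Sigma,\qquad|Y'+\tfrac4nY|\le c\epsilon\Sigma,\qquad Z'\le-(2+\tfrac{12}n)Z+c\epsilon\Sigma .
\end{equation}
The first two inequalities concern finite dimensional spaces and use only $\|E\|_0\le c\epsilon\|\varphi\|_2$. For the third, let $\varphi_3$ be the part of degree $\ge3$. Then
\[
Z'\le2\ska{A\varphi_3,\varphi_3}_m+c\epsilon\|\varphi\|_{m+1}^2,\qquad\|\varphi\|_{m+1}^2\le c\Sigma-c\ska{A\varphi_3,\varphi_3}_m,
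\]
and $\ska{A\varphi_3,\varphi_3}_m\le-(1+\frac6n)Z$. The constants in \eqref{modes} and the required smallness of $\epsilon$ depend only on $n$, $m$ and $F$. We now compare the modes in the manner of Merle and Zaag \cite{MZ}.

\begin{thm}\label{urate}
For every $m$ there holds $|\tilde u-1|_{C^m}\le c_m\Theta^{2/n}$.
\end{thm}
\begin{proof}
By Lemma \ref{round}, $\epsilon$ and $\Sigma$ tend to $0$. For large $s$, \eqref{modes} shows that $X-Y-Z$ is nondecreasing. Its limit is $0$, so $X\le Y+Z$, and hence
\[
(Y+Z)'\le(-\tfrac4n+c\epsilon)(Y+Z).
\]
Thus $\Sigma$ decays exponentially, and by the Sobolev embedding so does $\epsilon$. In particular $\epsilon$ is integrable, and the same inequality gives $\Sigma\le ce^{-4s/n}$. Since $m$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{lem}\label{sharp}
For each $F$ in Assumption \ref{ass} there is a horoconvex $M_0$ for which $\sup|\tilde u-1|\ge c^{-1}\Theta^{2/n}$ on $[0,T^*)$.
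\end{lem}
\begin{proof}
Let $M_0$ be the graph of $r(1+\delta\phi)$, where $\phi\ne0$ is a spherical harmonic of degree $2$ and $r,\delta>0$ are small. Then $M_0$ is horoconvex, so Assumption \ref{ass} holds. By symmetry $x_0$ is the center of the coordinates, and $\varphi$ is even. Since $\min u\le\Theta\le\max u$, the function $\varphi$ has a zero at each time. Its mean is therefore bounded by the supremum of its part of degree $\ge2$. This gives $X\le c(Y+Z)$ with $c=c(n,m)$.

Initially $\Theta=r(1+O(\delta))$ and $Z=0<Y\le c\delta^2$. While $\epsilon$ is below a fixed small constant, \eqref{modes} gives $(Y+Z)'\le-\frac2n(Y+Z)$. Also $\epsilon\le\Theta^2+c\sqrt{Y+Z}$. So, for small $r$ and $\delta$, the function $\epsilon$ stays small for all $s$ and is integrable.

As long as $Z\le Y$ we have $Y'\ge-(\frac4n+c\epsilon)Y$, and so $Y>0$. At a first time with $Z=Y$, \eqref{modes} would give $(Y-Z)'>0$, which is impossible. Hence $Y\ge c^{-1}e^{-4s/n}$ for all $s$. Finally $Y\le c\sup|\varphi|^2$.
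\end{proof}

\section{The flow in de Sitter space}\label{S:inverse}
Let $x_0$ be the Beltrami point.

\begin{thm}\label{wrate}
There holds $|w+1|_{C^m}\le c_m\Theta^{2/n}$ for every $m$, and $\sup|w+1|=\sup|\tilde u-1|$.
\end{thm}
\begin{proof}
Dilate the Klein image of $\hat M(t)$ by the factor $\coth\Theta$. The resulting body has radial function $r=\tanh u/\tanh\Theta$ and support function $\hat p=p/\tanh\Theta$. Its normal $z$ and $\hat p$ satisfy
\[
z(\xi)=\frac{r\xi-Dr}{\sqrt{r^2+|Dr|^2}},\qquad\hat p(z(\xi))=\frac{r^2}{\sqrt{r^2+|Dr|^2}} .
\]
By Theorem \ref{urate}, $r-1=O(\Theta^{2/n})$ in every $C^m$. So $z$ tends to the identity in $C^\infty$, and $\hat p-1=O(\Theta^{2/n})$ in every $C^m$. By \eqref{klein} we have $w=-\Theta^{-1}\artanh(\hat p\tanh\Theta)$, and the estimate follows.

The radial function and the support function of a convex body about an interior point have the same maximum and the same minimum. Hence so do $\tilde u$ and $-w$.
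\end{proof}

Theorem \ref{main} follows from Lemma \ref{duality}, Corollary \ref{pinch}, Theorems \ref{point}, \ref{urate} and \ref{wrate}, and Lemma \ref{sharp}.

\section{Flows which do not contract to a point}
A convex body in $\Hy$ can have a narrow waist between two large ends. If $F$ does not vanish on $\partial\varGamma_+$, the waist limits the lifetime of a convex solution.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $b=F(0,1,\dots,1)>0$ and $r_0=\artanh\beta+\artanh\frac12$. Choose $\rho$ with
\begin{equation}\label{choice}
\log\cosh\rho>b^{-1}\log\cosh r_0 .
\end{equation}
In the Klein model write $y=(y^1,y')$, and let $C=\{|y|<1,\ |y'|<\frac12\}$. On the geodesic ball of radius $\rho$ about $(\cosh L,\sinh L,0)$, $L>\rho$, we have $|y'|\le\sinh\rho/\cosh(L-\rho)$. So this closed ball lies in $C$ for large $L$. For large $j$ it also lies in
\[
C_j=\big\{e^{j(|y|^2-1)}+e^{j(|y'|^2-1/4)}\le1\big\}\subset C .
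\]
The defining function has positive definite Hessian. Hence $\partial C_j$ is strictly convex, also in $\Hy$ by \eqref{kleinh}. Let $M_0$ be its outer parallel hypersurface at distance $\artanh\beta$. The principal curvatures of $M_0$ have the form $(\kappa+\beta)/(1+\beta\kappa)$ with $\kappa>0$, so they exceed $\beta$.

The hypersurface $M_0$ is invariant under orthogonal maps of $y'$ and under $y^1\mapsto-y^1$. By uniqueness, so is $M(t)$. Being strictly convex, $M(t)$ meets the hyperplane $\{y^1=0\}$ orthogonally in a sphere of radius $r(t)>0$, and $r(0)\le r_0$. Along this sphere, $n-1$ principal curvatures equal $\coth r$ and the remaining one is positive. Therefore
\[
\dot r=-F\le-b\coth r,
\]
which gives $T^*\le b^{-1}\log\cosh r_0$. By \eqref{choice}, the spherical solution starting from the ball of radius $\rho$ still has positive radius at time $T^*$. By the comparison principle, every $M(t)$ encloses the ball which remains.
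\end{proof}

\begin{rem}
Suppose that $F$ and $\tilde F$ are concave, as in \cite{Yu}. Then $P\ge F^2$, so the argument of Lemma \ref{tso}, applied to the fixed ball, bounds $F$ in this example. Theorem \ref{noncollapse} then bounds $\kappa_n$. As the flow cannot be continued, $\inf\kappa_1=0$. So it is strict convexity which fails at $T^*$, and the curvature of the dual flow in $N$ is unbounded.
\end{rem}

\end{document}
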